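\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{a4,parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Infinitely many quintic surfaces with maximum Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To each elliptic curve with $j\neq 0,1728$ we attach an explicit quintic surface in $\PP^3$ with rational double points. Its Picard number takes the maximum value $45$ if the curve has complex multiplication, and is $44$ otherwise. Hence there are infinitely many quintics with maximum Picard number, and every singular K3 surface is dominated by one. We also find a four-dimensional family in which such quintics are dense, and an example whose only singularities are nodes.
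\end{abstract}

\section{Introduction}

This paper asks how many quintic surfaces have the largest Picard number allowed by Hodge theory. We work over $\C$. By a \emph{quintic} we mean a surface $Y\subset\PP^3$ of degree five with at most rational double points, and its invariants are those of the minimal resolution $X$. Thus
\[
b_2(X)=53,\qquad h^{2,0}(X)=4,\qquad \rho(X)\leq h^{1,1}(X)=45.
\]
We call a surface \emph{maximal} if $\rho=h^{1,1}$.

For K3 surfaces, maximality is governed by complex multiplication (CM). The maximal ones, traditionally called singular, are infinite in number and come from CM elliptic curves \cite{SI}. For quintics, even the existence of a maximal surface was a question of Shioda \cite{Sh}. Sch\"utt \cite{S1} answered it with the surface
\begin{equation}\label{eq:Schuett}
yzw^3+xyz^3+wxy^3+zwx^3=0,
\end{equation}
which has four $A_9$ singularities. Our main result replaces this single example by an infinite series, again indexed by CM elliptic curves.

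\begin{Theorem}\label{thm1}
Let $j\in\C\setminus\{0,1728\}$ and $c=1/j$. The surface $Y_j\subset\PP^3$ given by
\[
z^4w=(w-4x)\,(x^2y^2-4y^3w-4c\,x^3w+18c\,xyw^2-27c^2w^4)
\]
has the singularities $A_{11}+3E_6+3A_3+4A_1$. Its minimal resolution $X_j$ satisfies
\[
\rho(X_j)=
\begin{cases}
45 & \text{if the elliptic curve with invariant $j$ has CM},\\
44 & \text{otherwise}.
\end{cases}
\]
No two of the surfaces $X_j$ are birational.
\end{Theorem}

The rational CM invariants give eleven maximal quintics over $\Q$. In general we obtain:

\begin{Corollary}\label{cor}
There are infinitely many birational classes of maximal quintics. Every singular K3 surface is rationally dominated by infinitely many of them.
\end{Corollary}

The proof of Theorem \ref{thm1} has two steps. In Section \ref{s:NS} we find $44$ independent divisor classes, and we use an automorphism of order four to confine the last possible class to a Hodge structure of rank three. In Section \ref{s:per} a period integral identifies this Hodge structure with the symmetric square of $H^1$ of the elliptic curve.

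Two further constructions are independent of the first. Products of curves lead to maximal quintics that are dense in a larger family (Section \ref{s:prod}).

\begin{Theorem}\label{thm2}
Let $a,b$ be monic polynomials of degree four with simple roots. The quintic
\[
Y_{a,b}:\quad z\,x^4a(y/x)=x\,z^4b(w/z)
\]
has the singularities $8A_3$. These quintics depend on four moduli, and the pairs $(a,b)$ for which $Y_{a,b}$ is maximal are dense in the Euclidean topology.
\end{Theorem}

An action of the binary tetrahedral group shows that nodes suffice (Section \ref{s:aut}).

\begin{Theorem}\label{thm3}
The quintic
\[
xz\,(x^3+8y^3)-4yw\,(x^3-y^3)=zw\,(z^3-w^3)
\]
has $24$ nodes and no other singularities. Its Picard number is $45$.
\end{Theorem}

The method of Theorem \ref{thm2} also gives infinitely many maximal surfaces in the deformation class of sextics (Proposition \ref{prop:sextic}). All our quintics are singular. We do not decide whether a smooth quintic can be maximal, nor whether maximal surfaces exist in any degree $d\geq 7$.

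\section{Surfaces with maximum Picard number}
\label{s:over}

We first recall the earlier work, and then fix the facts from Hodge theory that will be used throughout.

Persson \cite{P} produced maximal double covers of rational surfaces by imposing many simple singularities on the branch curve. Beauville's survey \cite{B} collects these and other examples, and adds several that come from products of curves. In degree at least five, the surfaces in $\PP^3$ that it lists are \eqref{eq:Schuett} and the Fermat sextic. Heijne \cite{H} classified the Delsarte surfaces with rational double points. In degree at least five exactly three of them are maximal, namely the two just named and one more sextic. So the method that led to \eqref{eq:Schuett} cannot give a second quintic.

Sch\"utt \cite{S2} later showed that each of $1,\dots,45$ is the Picard number of a quintic defined over $\Q$. For smooth quintics, Rams and Sch\"utt \cite{RS} reached $\rho=41$, and Yu and Zhu \cite{YZ} have recently reached $\rho=43$. Both \cite{S2} and \cite{RS} study quintics through K3 quotients, and that idea also underlies Theorem \ref{thm1}. Up to a change of coordinates, the surface in Theorem \ref{thm3} is the singular member $t=1$ of the pencil whose smooth members are studied in \cite{YZ}. The family in Theorem \ref{thm2} contains the Delsarte quintic with $\rho=41$ from the table in \cite{S1}. To our knowledge, neither an infinite set of maximal quintics nor a nodal one has been exhibited before.

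For a smooth projective surface $X$, let $T(X)\subset H^2(X,\Q)$ be the orthogonal complement of $\NS(X)$. By the Lefschetz $(1,1)$-theorem, it is the smallest rational sub-Hodge structure whose complexification contains $H^{2,0}(X)$. Therefore
\begin{equation}\label{eq:max}
X \text{ is maximal}\iff \dim T(X)=2h^{2,0}(X)\iff H^{1,1}(X)\text{ is defined over }\Q.
\end{equation}
A dominant rational map $X'\dashrightarrow X$ of surfaces embeds $T(X)$ into $T(X')$ as a Hodge structure. In particular, a surface dominated by a maximal surface is maximal \cite[Prop.~2]{B}.

On the resolution $X$ of a quintic $Y$, the canonical class is the pull-back $H$ of the hyperplane class. The canonical map is the resolution $X\to Y$. Consequently birational quintics are projectively equivalent.

\section{Singularities and divisor classes}
\label{s:NS}

In this section and the next, $c=1/j$ lies in $U=\C\setminus\{0,1/1728\}$. Let
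\[
\Delta=x^2y^2-4y^3-4cx^3+18cxy-27c^2
\]
be the discriminant of the cubic polynomial $t^3-xt^2+yt-c$. In the chart $w=1$, the surface $Y_j$ is
\[
z^4=g,\qquad g=(1-4x)\,\Delta.
\]

\begin{Lemma}\label{lem:sing}
The singularities of $Y_j$ are three points $E_6$ and three points $A_3$ in the chart $w=1$, a point $A_{11}$ at $[0,1,0,0]$, and four nodes on the line $\ell=\{y=w=0\}\subset Y_j$.
\end{Lemma}

\begin{proof}
The affine singular points lie at $z=0$, over the singular points of the curve $g=0$. The double root $r\in\C^*$ of the cubic parametrises the curve $\Delta=0$ bijectively:
\begin{equation}\label{eq:param}
x=2r+cr^{-2},\qquad y=r^2+2cr^{-1}.
\end{equation}
This curve is reduced, since $x$ has degree three in $r$ and $\Delta$ is a cubic in $y$ with constant leading coefficient. We have $x'=2(1-cr^{-3})$ and $y'=rx'$. So the curve is smooth except at the three points with $r^3=c$. At such a point $r_0$, the derivatives of $x$ and $y-r_0x$ vanish to orders one and two, so the point is an ordinary cusp.

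The critical values of $x(r)$ are the numbers $3r_0$. They differ from $1/4$ because $c\neq 1/1728$. Hence the line $x=1/4$ meets $\Delta=0$ transversally in three smooth points. Thus $g=0$ has three cusps and three nodes, which give $3E_6+3A_3$ on $Y_j$.

Let $F$ be the left side minus the right side of the equation of $Y_j$. On the plane $w=0$,
\[
F=4x^3y^2,\qquad \partial_wF=z^4-x^2y^2-16xy^3-16cx^4.
\]
The singular points in this plane are therefore $[0,1,0,0]$ and the four points $[1,0,z,0]$ with $z^4=16c$. Near each of the latter, $F=4y^2+wh$, where $y,w,h$ are local coordinates. These points are nodes.

Near $[0,1,0,0]$ put $y=1$. Then $F=z^4w-uv$, where
\[
u=w-4x,\qquad v=x^2-4w-4cx^3w+18cxw^2-27c^2w^4
\]
are local coordinates in the $(x,w)$-plane. The linear part of $v$ is $-4w$, and $w$ vanishes to order two on the curve $v=0$. Hence $w=\alpha v+\beta u^2$ with units $\alpha,\beta$. Setting
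\[
u'=u-\alpha z^4,\qquad v'=v-\beta z^4(u+\alpha z^4),
\]
we get $F=\alpha^2\beta z^{12}-u'v'$. This is an $A_{11}$ singularity.
\end{proof}

\begin{Lemma}\label{lem:distinct}
If $X_j$ and $X_{j'}$ are birational, then $j=j'$.
\end{Lemma}

\begin{proof}
There is a projective equivalence $Y_j\to Y_{j'}$. It preserves the plane $z=0$, which is spanned by the $E_6$ points $[3r_0,3r_0^2,0,1]$. It also preserves the plane $w=0$, which is spanned by the nodes and the $A_{11}$ point. So it induces an affine map of the $(x,y)$-plane that preserves the line $x=1/4$ and matches the two curves $\Delta=0$.

On the normalisations \eqref{eq:param}, this map has the form $r\mapsto\kappa r^{\pm1}$. With $c'=1/j'$, it pulls back $1-8r-4c'r^{-2}$ to a constant multiple of $1-8r-4cr^{-2}$. The pole orders force the exponent $+1$. Comparing coefficients gives $\kappa=1$ and $c=c'$.
\end{proof}

Let $N\subset H^2(X_j,\Q)$ be spanned by the $42$ exceptional curves, the class $H$, and the strict transform of $\ell$, which we also denote by $\ell$.

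\begin{Lemma}\label{lem:44}
The space $N$ is non-degenerate of dimension $44$.
\end{Lemma}

\begin{proof}
The exceptional curves span a negative definite space of dimension $42$. Adjunction gives $\ell^2=-3$. The curve $\ell$ meets each of the four curves $e_1,\dots,e_4$ over the nodes once, and it meets no other exceptional curve. So $H$ and $\ell+\frac12\sum e_i$ are orthogonal to all exceptional curves. Their Gram matrix is
$\left(\begin{smallmatrix}5&1\\1&-1\end{smallmatrix}\right)$, which is invertible.
\end{proof}

The complement $M=N^\perp$ has dimension nine. It is preserved by the automorphism $\sigma:z\mapsto iz$. Write $M=M^+\oplus M^-$ for its decomposition into the eigenspaces of $\sigma^2$. With $\omega=dx\wedge dy/z^3$, the action on a basis of $H^{2,0}(X_j)$ is
\[
\begin{array}{c||c|c|c|c}
\text{form} & \omega & x\omega & y\omega & \eta=z\omega\\
\hline
\sigma^* & i & i & i & -1
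\end{array}
\]
Counting these forms and their conjugates gives $\dim M^-\geq 6$ and $\dim M^+\geq2$. Moreover $\dim M^-$ is even, because $\sigma$ makes $M^-$ a vector space over $\Q(i)$. Hence $M^-$ has Hodge numbers $(3,0,3)$, and $M^+$ has Hodge numbers $(1,1,1)$. We conclude that
\begin{equation}\label{eq:rho}
\rho(X_j)=44+\dim_\Q\bigl(M^+\cap H^{1,1}(X_j)\bigr).
\end{equation}

\section{Periods}
\label{s:per}

It remains to determine $M^+$. The singularities of $Y_j$ are simple and have constant type over $U$. The family is thus locally trivial along its singular locus, and the $X_j$ form a smooth projective family. The spaces $M^+$ form a polarised variation of Hodge structure over $U$. Its $(2,0)$-part is generated by the holomorphic section $\eta=dx\wedge dy/z^2$.

\begin{Lemma}\label{lem:period}
For small $c\neq0$, a non-zero constant multiple of
\[
P(c)=\sum_{n\geq0}\frac{(6n)!}{(3n)!\,n!^3}\,c^n
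={}_3F_2\bigl(\tfrac16,\tfrac12,\tfrac56;1,1;1728c\bigr)
\]
is the period of $\eta$ over a locally constant homology class.
\end{Lemma}

\begin{proof}
Fix a small $\varepsilon>0$. For $|x|=\varepsilon$, $|y|=\varepsilon^3$ and $|c|\leq\varepsilon^6$, we have $\Delta=x^2y^2(1+O(\varepsilon))$. Choose the branches
\[
\sqrt\Delta=xy\,(1+O(\varepsilon)),\qquad \sqrt{1-4x}=1+O(\varepsilon).
\]
The equation $z^2=\sqrt{1-4x}\,\sqrt\Delta$ defines an unramified double cover of the torus $|x|=\varepsilon$, $|y|=\varepsilon^3$. This is a $2$-cycle in the smooth locus of $Y_j$ which varies continuously with $c$. The period of $\eta$ over it is $2(2\pi i)^2$ times
\[
I(c)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{dx\,dy}{\sqrt{1-4x}\,\sqrt\Delta}.
\]
The function $I$ is holomorphic near the disc $|c|\leq\varepsilon^6$. By Cauchy's formula, its $n$-th Taylor coefficient is
\begin{equation}\label{eq:coeff}
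\sum_{k\geq0}\binom{2k}{k}\frac1{(2\pi i)^3}\int_\Gamma\frac{x^k\,dx\,dy\,dc}{c^{n+1}\sqrt\Delta},
\qquad \Gamma=\{|x|=\varepsilon,\ |y|=\varepsilon^3,\ |c|=\varepsilon^6\}.
\end{equation}

Substitute for $x,y,c$ the elementary symmetric functions of $t_1,t_2,t_3$. On the torus $\Gamma'=\{|t_m|=\varepsilon^m\}$ we have
\[
x=t_1(1+O(\varepsilon)),\qquad y=t_1t_2(1+O(\varepsilon)),\qquad c=t_1t_2t_3.
\]
So the image of $\Gamma'$ is homotopic to $\Gamma$ within the domain of the integrand. The Jacobian of the substitution is $(t_1-t_2)(t_1-t_3)(t_2-t_3)$, which is our branch of $\sqrt\Delta$. Hence
\[
\frac1{(2\pi i)^3}\int_\Gamma\frac{x^k\,dx\,dy\,dc}{c^{n+1}\sqrt\Delta}
=\frac1{(2\pi i)^3}\int_{\Gamma'}\frac{(t_1+t_2+t_3)^k}{(t_1t_2t_3)^{n+1}}\,dt_1\,dt_2\,dt_3.
\]
This equals $(3n)!/n!^3$ for $k=3n$, and vanishes otherwise. Now \eqref{eq:coeff} gives $I=P$.
\end{proof}

The series $P$ is familiar from one-parameter families of K3 surfaces, as is the principle that such periods are squares of elliptic periods; see \cite{LY}, \cite{D}. We need two classical identities. The first is a case of Clausen's formula. The second goes back to Fricke and Klein and holds for large $\operatorname{Im}\tau$ (cf.~\cite[\S5.4]{Z}):
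\begin{equation}\label{eq:classical}
P(c)={}_2F_1\bigl(\tfrac1{12},\tfrac5{12};1;1728c\bigr)^2,\qquad
E_4(\tau)={}_2F_1\bigl(\tfrac1{12},\tfrac5{12};1;1728/j(\tau)\bigr)^4.
\end{equation}
Here $E_4$ is the normalised Eisenstein series of weight four.

\begin{Proposition}\label{prop:sym}
Let $E$ be an elliptic curve with invariant $j\neq0,1728$. The rational Hodge structure $M^+\subset H^2(X_j,\Q)$ is isomorphic to $\Sym^2H^1(E,\Q)$.
\end{Proposition}

\begin{proof}
Pull everything back to the connected unramified double cover $\tilde U=\C\setminus\{0,\pm1\}$ of $U$ given by $s^2=1-1728c$. Over $\tilde U$ consider the elliptic curves
\[
\mathcal E_s:\quad v^2=4u^3-3u-s,\qquad j(\mathcal E_s)=\frac{1728}{1-s^2}=\frac1c.
\]
Let $W$ be the variation of Hodge structure $\Sym^2H^1(\mathcal E_s,\Q)$. Its $(2,0)$-part is generated by $\theta=(du/v)^2$. Since $j$ is not constant, the monodromy group of the family has finite index in $\SL_2(\Z)$. Hence the local system $W_\C$ is irreducible.

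For $s$ near $1$, write the period lattice of $du/v$ as $\varpi(\Z+\Z\tau)$ with $\operatorname{Im}\tau$ large. Then $3=g_2=\frac43\pi^4\varpi^{-4}E_4(\tau)$. By \eqref{eq:classical}, the period $\varpi^2$ of $\theta$ is a non-zero constant multiple of $P(c)$.

Pairing flat sections with $\theta$ and with $\eta$ gives two maps of sheaves
\[
p_\theta:W_\C^\vee\to\mathcal O_{\tilde U},\qquad p_\eta:(M_\C^+)^\vee\to\mathcal O_{\tilde U}.
\]
By the identity theorem, their kernels and images are local systems. Irreducibility shows that $p_\theta$ is injective, and that its image is spanned by the analytic continuations of $P$. By Lemma \ref{lem:period}, this image is contained in the image of $p_\eta$. As $M^+$ has rank three, $p_\eta$ is injective too, and the images agree. We obtain an isomorphism of local systems $M^+_\C\to W_\C$ that takes $\eta$ to $\theta$.

By Schur's lemma, the space $\Hom(M^+,W)\otimes\C=\Hom(M^+_\C,W_\C)$ of maps of local systems has dimension one. So a constant multiple $\varphi$ of our isomorphism is defined over $\Q$. On every fibre, $\varphi$ respects the $(2,0)$-parts, and hence the $(0,2)$-parts. Again by Schur's lemma, it respects the polarisations up to a scalar. Taking orthogonal complements, we see that it respects the $(1,1)$-parts.
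\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The rational $(1,1)$-classes in $\Sym^2H^1(E,\Q)$ correspond to the elements of trace zero in $\operatorname{End}(E)\otimes\Q$. They form a space of dimension one if $E$ has CM, and of dimension zero otherwise. So \eqref{eq:rho} and Proposition \ref{prop:sym} give the Picard number. The other assertions are Lemmas \ref{lem:sing} and \ref{lem:distinct}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S$ be a singular K3 surface. The line $H^{2,0}(S)\subset T(S)\otimes\C$ is defined over an imaginary quadratic field $K$, which we call the field of $S$. By Shioda--Inose \cite{SI} and Inose \cite{I}, there are dominant rational maps in both directions between $S$ and the Kummer surface of a product of two elliptic curves with CM by $K$. All such products are isogenous. Hence singular K3 surfaces with the same field dominate each other.

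There are infinitely many invariants $j\neq0,1728$ with CM by $K$. For each of them, $X_j/\sigma^2$ is birational to the double plane branched along the curve $g=0$ and the line at infinity. By the proof of Lemma \ref{lem:sing}, this sextic has three nodes and three cusps in the affine plane. At infinity it has a tacnode at $y=0$ and a $D_6$ point at $x=0$. All of these are simple, so the minimal resolution $S_j$ of the double plane is a K3 surface.

The space $T(S_j)$ embeds into $M^+$, with $H^{2,0}(S_j)$ mapping to $\C\eta$. By Proposition \ref{prop:sym}, it has dimension two, and the line $\C\eta$ has coordinates $[1,\tau,\tau^2]$ in a rational basis of $M^+$, where $\Q(\tau)=K$. Thus $S_j$ is singular with field $K$, and $X_j$ dominates $S$.
\end{proof}

\section{Products of curves}
\label{s:prod}

We now dominate quintics by products of curves, in the way that Shioda's construction is used for the Fermat sextic in \cite{B}. Our curves move in families in which CM members are dense, a phenomenon studied by de Jong and Noot \cite{dJN}.

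Let $\zeta$ be a primitive cube root of unity. For a monic polynomial $f$ of degree $4$ or $6$ with simple roots, let $C_f$ be the smooth projective curve
\[
C_f:\quad u^3=f(s).
\]
It is a cyclic triple cover of $\PP^1$ with $m=5$ or $m=6$ branch points, respectively. Let $V\subset H^1(C_f,\C)$ be the eigenspace of the covering group that contains $ds/u$. It is defined over $\Q(\zeta)$, and $H^1(C_f,\C)=V\oplus\overline V$.

We use the following result of Picard and Deligne--Mostow \cite[\S\S2--3]{DM}, for the weights $(\frac13,\frac13,\frac13,\frac13,\frac23)$ and $(\frac13,\dots,\frac13)$. The space $V$ has dimension $m-2$, and $V^{1,0}$ is the line spanned by $ds/u$. The multivalued map that sends the branch points to $V^{1,0}\in\PP(V)$ is a local isomorphism on the moduli space of $m$ distinct ordered points of $\PP^1$.

\begin{Lemma}\label{lem:dense}
In each of the degrees $4$ and $6$, the pairs $(a,b)$ for which $C_a\times C_b$ is maximal are dense in the Euclidean topology.
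\end{Lemma}

\begin{proof}
The $\Q(\zeta)$-rational points are dense in $\PP(V)$. So $V^{1,0}$ is defined over $\Q(\zeta)$ for a dense set of polynomials $f$. For these $f$ the same holds for $V^{0,1}$, since it is the annihilator of $\overline{V^{1,0}}$ in $V$ under the cup product. Thus the whole Hodge decomposition of $H^1(C_f)$ is defined over $\Q(\zeta)$.

If $a$ and $b$ both lie in this dense set, then $H^{1,1}(C_a\times C_b)$ is defined over $\Q(\zeta)$ by the K\"unneth formula. It is also stable under complex conjugation, so it is defined over $\Q$. Now apply \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write the equation as $F=zA(x,y)-xB(z,w)=0$, where $A=x^4a(y/x)$ and $B=z^4b(w/z)$. At a singular point,
\[
0=x\,\partial_xF+y\,\partial_yF=4zA-xB,
\]
and hence $zA=xB=0$. If $z\neq0$, then $A=\partial_yA=0$. This forces $x=y=0$, and then $\partial_xF=0$ gives $B=0$. In the same way, $x\neq0$ forces $z=w=A=0$. On the line $x=z=0$, the derivatives $\partial_xF=-w^4$ and $\partial_zF=y^4$ have no common zero.

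So there are eight singular points, four on each of the skew lines $x=y=0$ and $z=w=0$. At $[1,s_0,0,0]$ with $a(s_0)=0$, we have $F=zh-w^4$, where $h$ has linear part $a'(s_0)(y-s_0)$. This is an $A_3$ singularity. The other four points are symmetric.

The singular points determine the two lines. The tangent cones at the four points on $z=w=0$ have the plane $z=0$ in common. This plane meets the other line at $w/z=\infty$, and the same holds with the lines exchanged. Therefore $Y_{a,b}$ determines the root sets of $a$ and $b$, up to affine transformations and interchange. Conversely, such transformations do not change the isomorphism class. This gives $2+2$ moduli.

Finally, write $C_a:u^3=a(s)$ and $C_b:v^3=b(t)$. Then
\[
\bigl((s,u),(t,v)\bigr)\longmapsto[v,\,sv,\,u,\,tu]
\]
is a dominant rational map $C_a\times C_b\dashrightarrow Y_{a,b}$. The density statement follows from Lemma \ref{lem:dense}.
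\end{proof}

Polynomials of degree six lead to the next deformation class.

\begin{Proposition}\label{prop:sextic}
The deformation class of smooth sextics in $\PP^3$ contains a family with six moduli in which the maximal surfaces are dense.
\end{Proposition}

\begin{proof}
Let $a,b$ have degree six. Identify a smooth quadric $\{Q=0\}\subset\PP^3$ with $\PP^1\times\PP^1$. Choose a sextic form $R$ that cuts out on it the twelve lines $a(s)b(t)=0$. With $\xi$ of weight two, consider the flat family
\[
Z_\varepsilon=\{Q=\varepsilon\xi,\ \ \xi^3=R\}\subset\PP(1,1,1,1,2).
\]
The surface $Z_0$ is a cyclic triple cover of the quadric, and its singularities are $36A_2$. For small $\varepsilon\neq0$, the surface $Z_\varepsilon$ therefore has at most rational double points. It is the sextic $Q^3=\varepsilon^3R$. By simultaneous resolution \cite{Br}, the minimal resolution of $Z_0$ is deformation equivalent to a smooth sextic.

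In particular this resolution is simply connected. So its canonical bundle $\mathcal O(2)$ determines $\mathcal O(1)$, and hence the triple cover and the twelve lines. This gives $3+3$ moduli. Setting $\xi=uv$ shows that $C_a\times C_b$ dominates $Z_0$, and Lemma \ref{lem:dense} applies.
\end{proof}

Note that the surfaces $Z_0$ are limits of sextics, but are not themselves sextics in $\PP^3$.

\section{Automorphisms}
\label{s:aut}

For Theorem \ref{thm3} we follow the strategy of the third proof in \cite{S1}. A group action restricts $T(X)$, and a few known curves then settle the Picard number. Our group is non-abelian. Put
\[
\Phi=x(x^3+8y^3),\qquad \Psi=4y(x^3-y^3),\qquad F=z\Phi-w\Psi-zw(z^3-w^3),
\]
and let $Y=\{F=0\}$. The polynomial $F$ is invariant under
\begin{align*}
\gamma(x,y,z,w)&=(\zeta x,\ \zeta^2y,\ \zeta^2z,\ \zeta w),\\
\delta(x,y,z,w)&=\Bigl(\frac{x+2y}{\sqrt{-3}},\ \frac{x-y}{\sqrt{-3}},\ z,\ w\Bigr).
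\end{align*}
These generate a binary tetrahedral group $G\subset\SL_4(\C)$, of order $24$. It acts on $(x,y)$ through its standard representation $\nu$ in $\SL_2(\C)$. It acts on $(z,w)$ through its two characters $\chi,\bar\chi$ of order three.

\begin{Lemma}\label{lem:nodes}
The singularities of $Y$ are $24$ nodes. At each of them, $zw\neq0$ and $(x,y)\neq(0,0)$.
\end{Lemma}

\begin{proof}
The surface is smooth along $z=w=0$, because $\Phi$ and $\Psi$ are coprime. It is smooth at its points with $x=y=0$, because $zw(z^3-w^3)$ has simple roots. At any singular point, $[x,y]$ is thus a multiple root of the quartic $z\Phi-w\Psi$.

We have $\Phi-\Psi=q^2$ with $q=x^2-2xy-2y^2$. This identity and its images under $\gamma$ account for all six ramification points of the map $\Phi/\Psi$ of degree four. Hence $z^3=w^3$, and up to $\gamma$ we may assume $z=w$. In the chart $z=1$, $w=1+u$,
\[
F=q^2+u\,\bigl(3-\Psi+O(u)\bigr).
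\]
The singular points with $u=0$ are given by $q=0$ and $\Psi=3$. There are four on each of the two lines $q=0$. At these points $q$, $u$ and $3-\Psi$ are local coordinates, so they are nodes. Applying $\gamma$ gives $24$ nodes in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We read off the fixed locus on $Y$ of each non-trivial element of $G$ from its eigenspaces.
\begin{itemize}
\item The involution fixes the line $z=w=0$ and the five points of $Y$ with $x=y=0$.
\item An element of order four fixes the same five points, and two points of that line.
\item An element of order three is conjugate to $\gamma^{\pm1}$, which fixes the two skew lines $y=z=0$ and $x=w=0$. Both lie on $Y$.
\item An element of order six is conjugate to $\gamma^{\pm1}\delta^2$, which fixes the four coordinate points. All of them lie on $Y$.
\end{itemize}
By Lemma \ref{lem:nodes}, no fixed locus contains a node. So $G$ permutes the $24$ nodes simply transitively. On the minimal resolution $X$, the exceptional curves therefore span a copy of the regular representation of $G$.

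Since $b_1(X)=0$, the topological Lefschetz formula gives the trace on $H^2(X,\Q)$ as the Euler number of the fixed locus minus two. We obtain the following characters.
\[
\begin{array}{c||c|c|c|c|c}
\text{order} & 1&2&4&3&6\\
\text{number of elements} & 1&1&6&8&8\\
\hline
H^2(X,\Q) & 53&5&5&2&2\\
\nu & 2&-2&0&-1&1\\
\chi+\bar\chi & 2&2&2&-1&-1
\end{array}
\]
Thus $\nu$ occurs four times in $H^2(X,\C)$, while $\chi$ and $\bar\chi$ occur three times each. The set $\{\nu,\chi,\bar\chi\}$ is stable under Galois conjugation. So these three isotypic components together form a rational sub-Hodge structure $L$, of dimension $8+3+3=14$.

As $G\subset\SL_4(\C)$ preserves $F$, the residue map identifies $H^{2,0}(X)$ equivariantly with the space of linear forms, that is, with $\nu\oplus\chi\oplus\bar\chi$. Hence $T(X)\subset L$. The span of the exceptional curves meets $L$ in a subspace of dimension $2^2+1+1=6$, and it meets $T(X)$ trivially. Therefore $\dim T(X)\leq 8$, which gives $\rho(X)=45$.
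\end{proof}

\end{document}
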